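\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\io}{\int_\Omega}
\newcommand{\dv}{\mathrm{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\begin{center}{\bf\Large Optimal global weak Harnack estimates for elliptic PDE in divergence form with measurable coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

{\small\noindent{\bf Abstract}. Let $u$ be a positive supersolution of a divergence form equation with bounded measurable coefficients in a smooth domain, and let $d$ be the distance to the boundary. We find, in every dimension, which powers of $u/d$ must be globally integrable. If the ellipticity ratio is $K^2$, they are exactly those strictly between $-2/(K-1)$ and $2/(K+1)$. Weak type bounds hold at both ends, and a global weak Harnack inequality links them. The same holds when $K$ measures the distance to any symmetric operator which satisfies the Hopf lemma.}

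\section{Introduction and Main Results}

We study the size of the quotient $u/d$, where $u\ge0$ is a supersolution of a uniformly elliptic equation in a bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$, and $d(x)=\mathrm{dist}(x,\partial\Omega)$.

For positive superharmonic functions in smooth domains, the Hopf lemma bounds $u/d$ from below, while a theorem of Armitage \cite{Ar} limits the growth of $u$ in an integral sense. Sirakov \cite[Theorem 1.1]{S} joined these facts in the estimate
\begin{equation}\label{sir}
\left(\io\Big(\frac ud\Big)^\varepsilon\right)^{1/\varepsilon}\le C\Big(\inf_\Omega\frac ud+\|f\|_{L^q(\Omega)}\Big).
\end{equation}
He proved it for all $0<\varepsilon<1$ and all nonnegative solutions of $-\dv(A\nabla u)+b|\nabla u|\ge-f$. His hypotheses are that $\Omega$ is $C^{1,1}$, $A\in W^{1,q}$ is symmetric, and $b,f\in L^q$, $q>n$. He conjectured that H\"older or Dini continuity of $A$ should suffice.

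Rend\'on, Sirakov and Soares \cite{RSS} then obtained \eqref{sir} for some small $\varepsilon$, when $\Omega$ is $C^{1,\mathrm{Dini}}$ and $A$ has Dini mean oscillation, and left the best exponent as an open problem. For H\"older coefficients and small $\varepsilon$, the constant was optimized by Sirakov and Souplet \cite{SS}. With less regularity the Hopf lemma fails, even for continuous $A$ \cite{N}, and the infimum in \eqref{sir} may vanish. A substitute for that lemma for VMO coefficients is due to Dong and Jeon \cite{DJ}. For measurable coefficients, small powers of $u$ and $|\nabla u|$ are known to be integrable \cite{L}, \cite{KK}.

We show that \eqref{sir} is the limiting case of an inequality which holds for \emph{all} bounded measurable coefficients, and we determine the optimal exponents on both of its sides.\medskip

Consider
\begin{equation}\label{eq}
-\dv(A\nabla u+u\beta)+b|\nabla u|+cu\ge-f,\qquad u\ge0\quad\mbox{in }\Omega,
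\end{equation}
where $|\beta|,b,f\in L^q(\Omega)$, $c\in L^{q/2}(\Omega)$, $b,f\ge0$, and $n<q<\infty$. Solutions are weak solutions in $H^1_{\rm loc}(\Omega)$, with no condition at the boundary. If $\beta=0$ and $c=0$ we also admit, as in \cite{S}, functions all of whose truncations $\min\{u,l\}$, $l\in\mathbb N$, are such solutions. We assume Hardy's inequality
\begin{equation}\label{hardy}
\io\frac{\phi^2}{d^2}\le H\io|\nabla\phi|^2,\qquad\phi\in H^1_0(\Omega),
\end{equation}
which is true in every Lipschitz domain. We fix a ball $B=B_{r_0}(x_0)$ with $x_0\in\Omega$ and $d(x_0)\ge5r_0$.

\begin{defi}
Let $M$ be a bounded measurable uniformly elliptic matrix, and let $h_M\in H^1_0(\Omega)$ solve $-\dv(M\nabla h_M)=\chi_B$. We say that $M$ has the boundary point property (BPP) if $h_M\ge c_0d$ in $\Omega$ for some $c_0>0$.
\end{defi}

This is the Hopf lemma for one supersolution. It holds when $\Omega$ is $C^{1,\mathrm{Dini}}$ and $M$ has Dini mean oscillation, in particular when $M$ is constant or H\"older continuous \cite[Theorem 1.1]{RSS}.

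We measure the ellipticity of $A$ against a measurable reference matrix $A_0(x)$ such that
\begin{equation}\label{ref}
A_0\mbox{ is symmetric},\qquad\lambda I\le A_0\le\Lambda I,\qquad A_0\mbox{ has the BPP},
\end{equation}
where $0<\lambda\le\Lambda$. The main example is $A_0=I$ in a smooth domain. We assume that $A$ is measurable and that, for some $K\ge1$,
\begin{equation}\label{K}
A_0^{-1}A\xi\cdot A\xi+A_0\xi\cdot\xi\le\Big(K+\frac1K\Big)A\xi\cdot\xi\qquad\mbox{a.e., for all }\xi\in\mathbb R^n.
\end{equation}
For symmetric $A$ this means $K^{-1}A_0\le A\le KA_0$. Every bounded uniformly elliptic matrix, symmetric or not, satisfies \eqref{K} for some $K$, and $K=1$ means $A=A_0$. Set
$$
s=\frac2{K+1},\qquad a=\frac2{K-1}\quad(a=\infty\mbox{ if }K=1).
$$
We write $\|w\|_{r,\infty}=\sup_{t>0}t\,|\{x\in\Omega:|w|>t\}|^{1/r}$. For $w\ge0$ we put
$$
[w]_a=\|1/w\|_{a,\infty}^{-1}\quad\mbox{if }a<\infty,\qquad[w]_\infty=\inf_\Omega w.
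$$
Thus $[w]_a$ is the weak Lebesgue norm of $w$ with the negative exponent $-a$. All infima are essential. Unless stated otherwise, constants $C$ depend only on $n$, $\lambda$, $\Lambda$, $K$, $q$, the norms of $\beta,b,c$, $\mathrm{diam}\,\Omega$, $H$, $r_0$, and the constant $c_0$ in each BPP that is assumed.\medskip

The following is the principal result of the paper.

\begin{thm}\label{main}
Assume \eqref{hardy}--\eqref{K}. Every solution of \eqref{eq} satisfies
\begin{equation}\label{in1}
\Big\|\frac ud\Big\|_{\frac2{K+1},\infty}\le C\,\Big[\frac ud+\|f\|_{L^q(\Omega)}\Big]_{\frac2{K-1}}.
\end{equation}
\end{thm}

For instance, let $\Omega$ be $C^{1,\mathrm{Dini}}$ and let $A$ be any measurable symmetric matrix with $\lambda I\le A\le\Lambda I$. Take $A_0=\sqrt{\lambda\Lambda}\,I$ and $K=\sqrt{\Lambda/\lambda}$. If $u>0$ and $-\dv(A\nabla u)\ge0$, then
$$
\io\Big(\frac ud\Big)^r<\infty\qquad\mbox{for}\quad-\frac{2\sqrt\lambda}{\sqrt\Lambda-\sqrt\lambda}<r<\frac{2\sqrt\lambda}{\sqrt\Lambda+\sqrt\lambda}.
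$$
The negative part of this range is an integral form of the Hopf lemma which needs no regularity of $A$.

The theorem of \cite{S} is contained in the case $K=1$. There \eqref{in1} is the weak $L^1$ endpoint of \eqref{sir}, for every symmetric $A$ with the BPP.

To keep the infimum on the right-hand side, $A$ itself must have the BPP, as the choice $u=h_A$ shows. This is also sufficient.

\begin{thm}\label{inf}
Assume \eqref{hardy}--\eqref{K}, and that $A$ has the BPP. Every solution of \eqref{eq} satisfies
\begin{equation}\label{in2}
\Big\|\frac ud\Big\|_{\frac2{K+1},\infty}\le C\Big(\inf_\Omega\frac ud+\|f\|_{L^q(\Omega)}\Big).
\end{equation}
\end{thm}

There are corresponding extensions of \cite[Theorems 1.2 and 1.3]{S}.

\begin{thm}\label{grad}
In Theorems \ref{main} and \ref{inf} the left-hand side can be replaced by
$$
\|\nabla u\|_{\frac2{K+1},\infty}+\|u\|_{p,\infty},\qquad\mbox{where}\quad\frac1p=\frac{K+1}2-\frac1n.
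$$
\end{thm}

The next theorem shows that $s$ and $a$ cannot be increased, and that the weak norms cannot be replaced by strong ones.

\begin{thm}\label{opt}
Let $n\ge2$, $K>1$, $A_0=I$. Each of the following occurs in some smooth bounded domain, for some $A$ satisfying \eqref{K}, some $\delta>0$, and all large $t$.
\begin{itemize}
\item[(a)] $A$ is symmetric, and $\dv(A\nabla u)=0$ has positive solutions $u_-$, $u_+$ with
$$
|\{u_-/d>t\}|\ge\delta t^{-s},\quad|\{|\nabla u_-|>t\}|\ge\delta t^{-s},\quad|\{d/u_+>t\}|\ge\delta t^{-a}.
$$
\item[(b)] $A$ has the BPP, and \eqref{eq} has a positive solution with $|\{u/d>t\}|\ge\delta t^{-s}$. Here $\beta,c,f$ vanish and $b$ is constant, with $b=0$ if $n=2$.
\end{itemize}
\end{thm}

So symmetry matters. For symmetric matrices the Hopf lemma implies \eqref{sir} for all $\varepsilon<1$. For general matrices it implies \eqref{sir} precisely for $\varepsilon<2/(K+1)$.

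The exponent $p$ in Theorem \ref{grad} is optimal if $K=1$ (by the Poisson kernel) or $n=2$ (by $u_-$). We do not claim that it is optimal in the other cases.

We record two consequences. The first keeps the infimum for every $A$, by using the weight natural to the operator. The second gives the full range $\varepsilon<1$ for \eqref{eq} with the leading coefficients and domains of \cite{RSS}, including nonsymmetric ones.

\begin{cor}\label{c1}
Assume \eqref{hardy}--\eqref{K}. If $u\ge0$ and $-\dv(A\nabla u)\ge0$, then
$$
\Big\|\frac u{h_A}\Big\|_{\frac1K,\infty}\le C\inf_\Omega\frac u{h_A}.
$$
The exponent $1/K$ is optimal in every dimension.
\end{cor}

\begin{cor}\label{c2}
Let $\Omega$ be $C^{1,\mathrm{Dini}}$, and let $A\in C(\overline\Omega)$ be uniformly elliptic and have the BPP. Then solutions of \eqref{eq} satisfy \eqref{sir} for every $0<\varepsilon<1$, with $C$ depending also on $\varepsilon$, $A$ and $\Omega$.
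\end{cor}

Hypothesis \eqref{hardy} cannot simply be dropped. Remove from a ball a countable compact set of upper Minkowski dimension $n$. This does not change $H^1_0$, so $I$ still has the BPP. However, for $u=1$ no positive power of $u/d$ is integrable.\medskip

Let us describe the proof and its sources. We compare $u$ with $h_{A_0}$ through an inequality of Picone type for two different operators (Lemma \ref{pic}). Its remainder has as coefficient a quadratic polynomial with roots $a$ and $-s$. We use the critical power of $u/h_{A_0}$ above a given level, and a linear function below it. Only the energy below that level is left, and this gives the lower bound for $u/d$. The upper bound follows from the lower bound for the adjoint operator, by means of an obstacle problem. No earlier boundary weak Harnack inequality is needed to start the argument.

In the plane, the number $2/(K-1)$ is familiar from Astala's area distortion theorem \cite{As}, which was applied to elliptic equations in \cite{LN}. Our proof does not use that theory. Condition \eqref{K} and the reduction to symmetric matrices come from the study of quasiharmonic fields, see \cite{IS}. Davies \cite{D} used Hardy's inequality and truncated critical weights to bound the boundary decay of $H^1_0$ solutions in terms of ellipticity. For the Laplacian, weak $L^1$ bounds for $u/d$ go back to Sj\"ogren \cite{Sj}. Deducing such bounds from Hardy's inequality and the energy of a reduced function is an idea from the theory of minimal thinness, see \cite{An}, \cite{Ai}. The example in Theorem \ref{opt}(a) is that of Meyers \cite{M} and Serrin \cite{Se}, with the singularity placed on the boundary.

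\section{Proofs}

We may assume $u\in H^1_{\rm loc}(\Omega)$. Indeed, truncating $u$ does not increase the right-hand sides of our estimates, and the left-hand sides pass to increasing limits. By density, any nonnegative $H^1$ function with compact support is a test function in \eqref{eq}. We write
$$
F=\|f\|_{L^q(\Omega)},\qquad m=\inf_Bu,\qquad\gamma=\frac1n-\frac1q\in\Big(0,\frac12\Big).
$$
We use the interior weak Harnack inequality
\begin{equation}\label{whi}
\int_Bu\le C(m+F),
\end{equation}
and the standard bounds $0<h_M\le C$, $\|\nabla h_M\|_2\le C$ (see \cite[Theorems 8.16 and 8.18]{GT}, and \cite{T} for unbounded coefficients). Recall also that an $H^1$ function lying between $0$ and an element of $H^1_0$ belongs to $H^1_0$. Finally, the H\"older and Sobolev inequalities give
\begin{equation}\label{sob}
\|V\phi\|_2\le C\|V\|_q\,|\{\phi\ne0\}|^\gamma\,\|\nabla\phi\|_2,\qquad\phi\in H^1_0(\Omega).
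\end{equation}

\subsection{Proofs of Theorems \ref{main}--\ref{grad}}

The theorems follow from two propositions, which compare $u/d$ with $m$ from below and from above. In both, $u$ solves \eqref{eq} and \eqref{hardy}--\eqref{K} hold.

\begin{prop}\label{low}
Let $m>0$, $t>0$ and $t\ge F$.
\begin{itemize}
\item[(i)] If $K>1$, then $\displaystyle\int_{\{u<td\}}\big(1+t^{-2}|\nabla u|^2\big)\le C\,(t/m)^a$.
\item[(ii)] If $A$ has the BPP, there is $C$ such that $u\ge td$ in $\Omega$ whenever $t\le m/C$.
\end{itemize}
\end{prop}

\begin{prop}\label{up}
We have $\|u/d\|_{s,\infty}+\|\nabla u\|_{s,\infty}+\|u\|_{p,\infty}\le C(m+F)$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{main}--\ref{grad} assuming the propositions]
It suffices to bound $m+F$ by the right-hand sides of \eqref{in1} and \eqref{in2}.

Suppose $A$ has the BPP. Either $m\le CF$, or (ii) with $t=m/C$ gives $m\le C\inf_\Omega u/d$. This settles \eqref{in2}, and also \eqref{in1} when $K=1$.

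Let $K>1$. Clearly $F\le|\Omega|^{1/a}[u/d+F]_a$. If $m>0$, the set $\{u/d+F<t\}$ is empty for $t\le F$, and by (i) has measure at most $C(t/m)^a$ for $t>F$. Hence $m\le C[u/d+F]_a$.
\end{proof}

\subsection{Proof of Proposition \ref{low}}

We begin with some linear algebra. Put $T=A_0^{-1/2}AA_0^{-1/2}$ and $\kappa=\frac12(K+K^{-1})$. Then \eqref{K} is equivalent to the operator norm bound
\begin{equation}\label{ball}
\|T-\kappa I\|\le\tfrac12(K-K^{-1}).
\end{equation}
In particular $A\xi\cdot\xi\ge\lambda|\xi|^2/K$, $\|A\|\le K\Lambda$, and the transpose of $A$ also satisfies \eqref{K}.

For a given $u$, let $y=A_0^{1/2}\nabla u$ and $y'=(T-\kappa I)y$. Set $S=0$ where $y'=0$. Elsewhere let $S$ be $|y'|/|y|$ times the reflection which exchanges $y/|y|$ and $y'/|y'|$ (the identity, if these coincide). The matrix $\tilde A=A_0^{1/2}(\kappa I+S)A_0^{1/2}$ is measurable and symmetric, satisfies \eqref{K}, and $\tilde A\nabla u=A\nabla u$. So \emph{in part (i) we may assume that $A$ is symmetric}.

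\begin{lem}\label{pic}
Let $A$, $A_0$ be symmetric and positive, with $K^{-1}A_0\le A\le KA_0$. For all $e,z\in\mathbb R^n$ and $\rho\in\mathbb R$,
$$
KA_0e\cdot(e-\rho z)-A(e+z)\cdot\big(e-(1+\rho)z\big)\ge\Big(1-\frac\rho a\Big)\Big(1+\frac\rho s\Big)Az\cdot z.
$$
\end{lem}

\begin{proof}
The matrix $Q=KA_0-A$ satisfies $0\le Q\le(K^2-1)A$. The left-hand side equals
$$
Q\Big(e-\frac\rho2z\Big)\cdot\Big(e-\frac\rho2z\Big)-\frac{\rho^2}4Qz\cdot z+(1+\rho)Az\cdot z,
$$
and $1+\rho-\frac14(K^2-1)\rho^2=(1-\rho/a)(1+\rho/s)$.
\end{proof}

Let $M=A_0$ in case (i) and $M=A$ in case (ii). Set $h=h_M/\sup h_M$ and $e=\nabla h$. Since $c_0r_0\le\sup h_M\le C$, we have
$$
c_1d\le h\le1,\qquad-\dv(Me)=\mu_0\chi_B,
$$
with constants $1/C\le c_1\le1$ and $0<\mu_0\le C$. Testing this equation with $\phi^2/h$, $\phi\in C_0^\infty(\Omega)$, gives $\int|e|^2\phi^2/h^2\le C\int|\nabla\phi|^2$. By \eqref{hardy} and Fatou's lemma,
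\begin{equation}\label{h2}
\io(1+|e|^2)\frac{\phi^2}{h^2}\le C\io|\nabla\phi|^2,\qquad\phi\in H^1_0(\Omega).
\end{equation}

Dividing $u$ and $f$ by $m$, we assume $m=1$. Then $u\ge h$ in $B$. Call a level $t>0$ \emph{admissible} if $t\ge F$. Only admissible levels are used below. Define
$$
E_t=\{u<th\},\quad v_t=\max\Big\{\frac uh,t\Big\},\quad\phi_t=\Big(h-\frac ut\Big)^+,\quad z_t=\frac{\nabla u}{v_t}-e.
$$
The functions $\phi_t$ and $\log v_t=\log\max\{u,th\}-\log h$ are in $H^1_{\rm loc}(\Omega)$. Since $z_t=0$ a.e. on $\{u=th\}$, we have a.e.
\begin{equation}\label{der}
\nabla u=v_t(e+z_t),\qquad\nabla\phi_t=-z_t\chi_{E_t},\qquad h\nabla\log v_t=z_t\chi_{\Omega\setminus E_t}.
\end{equation}
Our test functions are
$$
\varphi_r=(h+\phi_t)v_t^{-r-1},\qquad\psi_r=hv_t^{-r},\qquad r\ge0.
$$
With $\rho=r\chi_{\Omega\setminus E_t}$, \eqref{der} gives
\begin{equation}\label{der2}
\nabla\varphi_r=v_t^{-r-1}\big(e-(1+\rho)z_t\big),\qquad\nabla\psi_r=v_t^{-r}(e-\rho z_t).
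\end{equation}
We collect the lower order terms in
$$
V=|\beta|+b+|c|^{1/2}+f/F,\qquad R_t=Vh(1+|e|+|z_t|)+V^2h^2,
$$
where $f/F$ is omitted if $F=0$. Note that $\|V\|_q+\|e\|_2+\|Vh\|_2\le C$.\medskip

\noindent{\it Step 1. Testing up to the boundary.} We claim that
\begin{equation}\label{z}
\io|z_t|^2\le C.
\end{equation}
We also claim that if $\varphi\in H^1_{\rm loc}(\Omega)$ and a bounded function $\omega\ge0$ satisfy $0\le v_t\varphi\le\omega h$ and $v_t|\nabla\varphi|\le\omega(|e|+|z_t|)$, then
\begin{equation}\label{test}
-\io A\nabla u\cdot\nabla\varphi\le C\io\omega R_t.
\end{equation}

Let $\eta_j=\min\{1,(jd-1)^+\}$. As $|\nabla\eta_j|\le2d^{-1}\chi_{\{d\le2/j\}}$, Hardy's inequality implies $\|h\nabla\eta_j\|_2\to0$. Test \eqref{eq} with $\eta_j^2\varphi$. Using $u\le hv_t$ and $f\le Vv_t$, we get
\begin{equation}\label{cut}
-\io\eta_j^2A\nabla u\cdot\nabla\varphi\le C\io\eta_j^2\omega R_t+C\io\omega\eta_jh|\nabla\eta_j|\big(|e|+|z_t|+Vh\big).
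\end{equation}
First take $\varphi=\varphi_0$ and $\omega=2$. Then
$$
-A\nabla u\cdot\nabla\varphi_0=A(e+z_t)\cdot(z_t-e)\ge C^{-1}|z_t|^2-C|e|^2.
$$
Young's inequality yields $\int\eta_j^2|z_t|^2\le C+C\|h\nabla\eta_j\|_2^2$, and \eqref{z} follows. Now we can let $j\to\infty$ in \eqref{cut} for a general $\varphi$, and this proves \eqref{test}. It also follows from \eqref{z} that $\phi_t,\psi_r\in H^1_0(\Omega)$ and $\int R_t\le C$.\medskip

\noindent{\it Step 2. The sublevel sets.} Put
$$
N(t)=\int_{E_t}(1+|e|^2),\qquad Z(t)=\int_{E_t}|z_t|^2=\io|\nabla\phi_t|^2,
$$
$$
Y(t)=N(t)+t^{-2}\int_{E_t}|\nabla u|^2.
$$
Then $Y$ is comparable to $N+Z$, and all three are bounded by $C$.

Let $t<t'\le2t$ and $\delta=1-t/t'$. On $E_t$ we have $\phi_{t'}\ge\delta h$ and $|\nabla u|/t\le2(|e|+|z_{t'}|)$. So \eqref{h2} applied to $\phi_{t'}$ gives
\begin{equation}\label{Y}
Y(t)\le C\delta^{-2}Z(t').
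\end{equation}
Similarly, \eqref{sob} gives $\int_{E_t}V^2h^2\le C\delta^{-2}N(t')^{2\gamma}Z(t')$. By the Cauchy--Schwarz inequality, \eqref{Y} and $N\le C$,
\begin{equation}\label{R}
\int_{E_t}R_t\le C\delta^{-2}N(t')^\gamma Z(t').
\end{equation}

Next let $t<1$ and $\ell=(-\log v_t)^+$. This function is bounded, vanishes in $B$, and satisfies $h|\nabla\ell|\le|z_t|$. Testing the equation for $h$ with $h\ell^2\in H^1_0(\Omega)$, we obtain
$$
\io\ell^2Me\cdot e=-2\io\ell h\,Me\cdot\nabla\ell.
$$
By \eqref{z}, $\|\ell e\|_2\le C$, and hence $\|\nabla(h\ell)\|_2\le C$. Since $\ell=|\log t|$ on $E_t$, \eqref{h2} applied to $h\ell$ yields
\begin{equation}\label{log}
N(t)\le C|\log t|^{-2},\qquad t<1.
\end{equation}

\noindent{\it Step 3. Proof of (i).} Take $r=a$. By \eqref{der}, \eqref{der2} and Lemma \ref{pic}, in which $\rho=0$ on $E_t$ and $\rho=a$ elsewhere,
$$
KA_0e\cdot\nabla\psi_a-A\nabla u\cdot\nabla\varphi_a\ge t^{-a}\chi_{E_t}\,Az_t\cdot z_t\qquad\mbox{a.e. in }\Omega.
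$$
We have $\int A_0e\cdot\nabla\psi_a=\mu_0\int_B\psi_a\le C$, because $v_t\ge1$ in $B$. Integrating, and using \eqref{test} with $\omega=(2+a)v_t^{-a}$, we find
\begin{equation}\label{key}
t^{-a}Z(t)\le C+C\io v_t^{-a}R_t.
\end{equation}
It remains to show that the last term causes no loss in the exponent.

Let $t_k=2^{-k}$ and $X_k=t_k^{-a}Z(t_k)$, for those $k\ge0$ for which $t_k$ is admissible. Use \eqref{key} with $t=t_k$, $k\ge1$. The set $\Omega\setminus E_{t_1}$ contributes at most $C$ to the integral. Split $E_{t_1}$ into the sets $G_i=E_{t_i}\setminus E_{t_{i+1}}$, $1\le i<k$, and $G_k=E_{t_k}$. On $G_i$ we have $t_i/2\le v_t\le t_i$, and therefore $R_t\le CR_{t_i}$. By \eqref{R}, the contribution of $G_i$ is at most $CN(t_{i-1})^\gamma X_{i-1}$. Thus
$$
X_k\le C+C\sum_{i=0}^{k-1}N(t_i)^\gamma X_i,
$$
which is true also for $k=0$. The discrete Gronwall inequality gives
\begin{equation}\label{gr}
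X_k\le C\exp\Big(C\sum_{i=0}^{k-1}N(t_i)^\gamma\Big).
\end{equation}
By \eqref{log} the sum is at most $Ck^{1-2\gamma}$, so $X_k\le C2^{ka/2}$. Then \eqref{Y} gives $N(t_i)\le CZ(t_{i-1})\le C2^{-ia/2}$ for $i\ge1$. Hence the sum in \eqref{gr} is in fact bounded, and $X_k\le C$.

If $t\le1/2$ is admissible, choose $k\ge1$ with $t_{k+1}<t\le t_k$. Then
$$
Y(t)\le4Y(t_k)\le CZ(t_{k-1})\le Ct^a.
$$
For $t>1/2$ the same bound follows from $Y\le C$. Since $\{u<td\}\subset E_{t/c_1}$, part (i) is proved.\medskip

\noindent{\it Step 4. Proof of (ii).} We use De Giorgi's iteration. Now $M=A$. For $t\le1$ the function $\phi_t$ vanishes in $B$, so $\int_{E_t}Ae\cdot z_t=0$. Apply \eqref{test} with $\varphi=\phi_t/t$ and $\omega=\chi_{E_t}$, and then \eqref{R}. For $t',\delta$ as in Step 2 this gives
\begin{equation}\label{dg}
Z(t)\le C\int_{E_t}A(e+z_t)\cdot z_t\le C\delta^{-2}N(t')^\gamma Z(t').
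\end{equation}
Let $\tau<1/4$ be admissible, and set $\tau_k=\tau(1+2^{-k})$, $Y_k=Y(\tau_{2k+1})$. From \eqref{Y}, \eqref{dg} and \eqref{log},
$$
Y_{k+1}\le C\,16^kZ(\tau_{2k+2})\le C\,256^kY_k^{1+\gamma},
$$
$$
Y_0\le CZ(2\tau)\le CN(4\tau)^\gamma\le C|\log(4\tau)|^{-2\gamma}.
$$
If $\tau\le1/C$ with $C$ large, induction gives $Y_k\le256^{-k/\gamma}Y_0$. As $|E_\tau|\le Y_k$ for every $k$, we get $u\ge\tau h$. Taking $\tau=t/c_1$ proves (ii).\hfill$\square$

\subsection{Proof of Proposition \ref{up}}

Let $\mathbf b=b\nabla u/|\nabla u|$, with $\mathbf b=0$ where $\nabla u=0$. Consider the bilinear form
$$
\mathcal E(w,\varphi)=\io(A\nabla w+w\beta)\cdot\nabla\varphi+\big(\mathbf b\cdot\nabla w+(c+\sigma)w\big)\varphi.
$$
Since $q>n$, we can fix $0\le\sigma\le C$ so that $\mathcal E$ is bounded on $H^1_0(\Omega)$ and $\mathcal E(w,w)\ge C^{-1}\|\nabla w\|_2^2$ there. Note that $\mathcal E(w,w^+)=\mathcal E(w^+,w)=\mathcal E(w^+,w^+)$, so $\mathcal E$ and its adjoint obey the maximum principle. Define the nonnegative functions $P,g\in H^1_0(\Omega)$ by
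$$
\mathcal E(P,\varphi)=\io f\varphi,\qquad\mathcal E(\varphi,g)=\int_B\varphi\qquad\mbox{for all }\varphi\in H^1_0(\Omega).
$$

Both $U=u+P$ and $U=P$ are nonnegative functions in $H^1_{\rm loc}(\Omega)$ such that $\mathcal E(U,\varphi)\ge0$ for all compactly supported $\varphi\ge0$. By \eqref{whi} and $\|\nabla P\|_2\le CF$, both satisfy $\int_BU\le C(m+F)$. Their difference is $u$. By homogeneity it is therefore enough to show that, for such a function $U$,
\begin{equation}\label{goal}
\int_BU\le1\quad\Longrightarrow\quad\|U/d\|_{s,\infty}+\|\nabla U\|_{s,\infty}+\|U\|_{p,\infty}\le C.
\end{equation}

\noindent{\it Step 1. The adjoint solution.} Testing the equation for $g$ with a fixed bump function in $B$ shows that $\|\nabla g\|_2\ge1/C$. Hence $\int_Bg=\mathcal E(g,g)\ge1/C$. The function $g$ solves \eqref{eq} with $(A,\beta,b,c,f)$ replaced by $(A^{\mathsf T},\mathbf b,|\beta|,c+\sigma,0)$. So $\inf_Bg\ge1/C$ by \eqref{whi}, and Proposition \ref{low} applies to $g$.

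We deduce that for each $t>0$ there is $\epsilon>0$ such that
\begin{equation}\label{eps}
\frac1{\epsilon t}+\io\Big|\nabla\Big(d-\frac g\epsilon\Big)^+\Big|^2\le Ct^{-s}.
\end{equation}
Indeed, if $K>1$ the integral is at most $C\epsilon^a$ by (i), and we take $\epsilon=t^{s-1}$, noting that $(1-s)a=s$. If $K=1$ then $A^{\mathsf T}=A_0$, and by (ii) the integral vanishes for $\epsilon=1/C$.\medskip

\noindent{\it Step 2. An obstacle problem.} We claim that for each $t>0$ there is $w\in H^1_0(\Omega)$ with
\begin{equation}\label{w}
\min\{U,td\}\le w\le U,\qquad\io|\nabla w|^2\le Ct^{2-s}.
\end{equation}

For large $j$ let $\Omega_j=\{d>1/j\}$ and $d_j=(d-1/j)^+$. Let $g_j\in H^1_0(\Omega_j)$ satisfy $\mathcal E(\varphi,g_j)=\int_B\varphi$ for all $\varphi\in H^1_0(\Omega_j)$. We have $d_j\to d$ in $H^1_0(\Omega)$. Also $g_j\to g$ in $H^1_0(\Omega)$, since the $g_j$ are Galerkin approximations for a coercive form.

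The obstacle $\zeta_j=\min\{U,td_j\}$ belongs to $H^1_0(\Omega_j)$. By Stampacchia's theorem \cite[Theorem II.2.1]{KS}, there is $w_j\in H^1_0(\Omega_j)$ such that $w_j\ge\zeta_j$ and
$$
\mathcal E(w_j,\varphi-w_j)\ge0\qquad\mbox{for all }\varphi\in H^1_0(\Omega_j)\mbox{ with }\varphi\ge\zeta_j.
$$
The choice $\varphi=\min\{w_j,U\}$ gives
$$
\mathcal E\big(w_j,(w_j-U)^+\big)\le0\le\mathcal E\big(U,(w_j-U)^+\big),
$$
so $w_j\le U$. In particular $\mathcal E(w_j,g_j)=\int_Bw_j\le1$. Next choose
$$
\varphi=\frac t\epsilon\,g_j+t\Big(d_j-\frac{g_j}\epsilon\Big)^+\ge td_j.
$$
We obtain
$$
C^{-1}\|\nabla w_j\|_2^2\le\mathcal E(w_j,\varphi)\le\frac t\epsilon+Ct\,\|\nabla w_j\|_2\,\Big\|\nabla\Big(d_j-\frac{g_j}\epsilon\Big)^+\Big\|_2.
$$
Taking positive parts is continuous in $H^1_0(\Omega)$, so Young's inequality and \eqref{eps} give $\limsup_j\|\nabla w_j\|_2^2\le Ct^{2-s}$. A subsequence of $w_j$ converges weakly and a.e., and its limit satisfies \eqref{w}.\medskip

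\noindent{\it Step 3. Distribution functions.} On $\{U>td\}$ we have $w\ge td$. On the complement $w=U$, so $\nabla w=\nabla U$ a.e. there. By \eqref{hardy} and \eqref{w},
$$
|\{U>td\}|\le t^{-2}\io\frac{w^2}{d^2}\le Ct^{-s},
$$
$$
|\{|\nabla U|>t\}|\le|\{U>td\}|+t^{-2}\io|\nabla w|^2\le Ct^{-s}.
$$

Finally let $\mu(\tau)=|\{U>\tau\}|$. Since $w\le U$, the Faber--Krahn inequality gives
$$
\tau^2|\{w>2\tau\}|\le\io\big((w-\tau)^+\big)^2\le C\mu(\tau)^{2/n}t^{2-s}.
$$
As $\{U>2\tau\}\subset\{U>td\}\cup\{w>2\tau\}$, it follows that
$$
\mu(2\tau)\le Ct^{-s}\big(1+t^2\tau^{-2}\mu(\tau)^{2/n}\big).
$$
If $\mu(\tau)>0$, choose $t=\tau\mu(\tau)^{-1/n}$. Because $p-s=ps/n$, the function $J(\tau)=\tau^p\mu(\tau)$ then satisfies $J(2\tau)\le CJ(\tau)^{s/n}$. This is trivially true if $\mu(\tau)=0$. Since $s/n\le1/2$ and $J\le|\Omega|$ on $(0,1]$, we conclude that $J\le C$. This proves \eqref{goal}.\hfill$\square$

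\subsection{Proofs of Corollaries \ref{c1} and \ref{c2}}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $h_j\in H^1_0(\Omega_j)$ solve $-\dv(A\nabla h_j)=\chi_B$. Then $h_j\le C_1$ and $h_j\to h_A$. The function $(mh_j/C_1-u)^+\in H^1_0(\Omega_j)$ vanishes in $B$, and using it as a test function shows that it vanishes identically. Therefore
\begin{equation}\label{comp}
u\ge mh_A/C_1\quad\mbox{in }\Omega.
\end{equation}
As for $g$ above, $\inf_Bh_A\ge1/C$, so $\|d/h_A\|_{a,\infty}\le C$ by Proposition \ref{low} (this is the $L^\infty$ norm if $K=1$). Since $1/s+1/a=K$, H\"older's inequality in weak spaces and Proposition \ref{up} give
$$
\|u/h_A\|_{1/K,\infty}\le C\|u/d\|_{s,\infty}\|d/h_A\|_{a,\infty}\le Cm.
$$
We conclude by \eqref{comp}. Optimality is shown in the Appendix.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Fix $K>1$ with $2/(K+1)>\varepsilon$. Approximate $A$ uniformly by a smooth matrix $A_0+W$, with $A_0$ symmetric and $W$ antisymmetric. Then $A_0$ satisfies \eqref{ref}. Inequality \eqref{ball} is strict for $T=I$, so $A-W$ satisfies \eqref{K} if the approximation is close enough. Moreover $\dv(W\nabla u)=\sum_{i,j}\partial_iW_{ij}\,\partial_ju$, so $u$ solves \eqref{eq} with the matrix $A-W$, and with $b$ increased by a constant. Proposition \ref{up} bounds the left-hand side of \eqref{sir} by $C(m+F)$. Proposition \ref{low}(ii), applied to the original inequality, gives $m\le C(\inf_\Omega u/d+F)$.
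\end{proof}

\section{Appendix}

Here we prove Theorem \ref{opt}. Small positive constants are denoted by $\delta$.\medskip

\noindent{\it Proof of (a).} Let $\Omega\subset\{x_n>0\}$ be a smooth bounded domain which coincides with the half-space near the origin. Write $(x_1,x_n)=(r\cos\theta,r\sin\theta)$. Let $A$ be symmetric, with eigenvalue $1/K$ in the direction $e_r$, $K$ in the direction $e_\theta$, and $1$ in the remaining directions. For $u=u(r,\theta)$,
$$
\dv(A\nabla u)=\frac1K\Big(u_{rr}+\frac{u_r}r\Big)+\frac K{r^2}\,u_{\theta\theta}.
$$
So $u_\pm=r^{\pm K}\sin\theta$ are smooth positive solutions in $\Omega$. Near the origin
$$
u_-/d=r^{-(K+1)},\qquad|\nabla u_-|\ge r^{-(K+1)},\qquad d/u_+=r^{-(K-1)}.
$$
The part of a fixed half-ball where $r<\varrho$ has measure comparable to $\varrho^2$, and (a) follows.

For $n=2$ we also have $|\{u_->t\}|\ge\delta t^{-2/K}=\delta t^{-p}$. In every dimension, \eqref{comp} applied to $u_+$ gives $u_-/h_A\ge\delta r^{-2K}$, which is not in $L^{1/K}(\Omega)$. This remains true for $K=1$, and proves the optimality in Corollary \ref{c1}.\hfill$\square$\medskip

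\noindent{\it Proof of (b).} First let $n=2$, and call $D$ the domain used in (a). Identify $\mathbb R^2$ with $\mathbb C$, write $z=re^{i\theta}$, and define $A$ by complex multiplication:
$$
A\xi=\frac{1+\nu}{1-\nu}\,\xi,\qquad\nu=ke^{-2i\theta},\qquad k=\frac{K-1}{K+1}.
$$
Since $2(1+k^2)/(1-k^2)=K+K^{-1}$, condition \eqref{K} holds with equality.

Suppose $G=w+iu$, with $w,u$ real, satisfies
\begin{equation}\label{bel}
G_{\bar z}=\nu\,\overline{G_z}.
\end{equation}
As $2G_{\bar z}=\nabla w+i\nabla u$ and $2\overline{G_z}=\nabla w-i\nabla u$, this says that $A\nabla u=i\nabla w$. Hence $\dv(A\nabla u)=0$. We use the formulas
$$
2\partial_{\bar z}(r^\alpha e^{il\theta})=(\alpha-l)r^{\alpha-1}e^{i(l+1)\theta},\qquad
2\partial_z(r^\alpha e^{il\theta})=(\alpha+l)r^{\alpha-1}e^{i(l-1)\theta}.
$$
They show that $G=-r^{-K}e^{-i\theta}$ solves \eqref{bel}. So $u_-=r^{-K}\sin\theta$ is again a solution, and it remains to prove that $A$ has the BPP.

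The function $G=r^\alpha(e^{i\theta}+\omega e^{-3i\theta})$, $\omega\in\mathbb R$, solves \eqref{bel} if
$$
1-\alpha=k\omega(3-\alpha),\qquad\omega(3+\alpha)=k(1+\alpha).
$$
Eliminating $\omega$ leads to $\alpha^2+(K+K^{-1})\alpha=3$, which has a root $\alpha\in(0,1)$. For this root $\omega^2=(1-\alpha^2)/(9-\alpha^2)<1/9$. Since $|\sin3\theta|\le3\sin\theta$, the solution
$$
u_0=r^\alpha(\sin\theta-\omega\sin3\theta)\in H^1(D)
$$
is positive and comparable to $r^{\alpha-1}x_2$. The matrix $A$ is smooth in $\overline D\setminus\{0\}$, so the classical Hopf lemma gives $h_A\ge\delta d$ outside a small open half-disc centered at the origin. The maximum principle gives $h_A\ge\delta'u_0\ge\delta''d$ in that half-disc. Thus $A$ has the BPP.

For $n\ge3$ we rotate this example. Fix $L$ with $y_1+L\ge1$ for $y\in D$. For $x=(x',x_n)$ put $y(x)=(|x'|-L,x_n)$, and let $\Omega=\{x:y(x)\in D\}$. This is a smooth bounded domain, and $d(x)=\mathrm{dist}(y(x),\partial D)$. Let $\hat A$ act as $A(y(x))$ on the plane with basis $(x'/|x'|,0)$, $e_n$, and as the identity on its orthogonal complement. It satisfies \eqref{K}. For a function $u$ on $D$,
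\begin{equation}\label{rot}
\dv\big(\hat A\nabla(u\circ y)\big)=\Big(\dv(A\nabla u)+\frac{n-2}{y_1+L}(A\nabla u)_1\Big)\circ y.
\end{equation}
So $u_-\circ y$ solves \eqref{eq} with a constant $b$, and has the required distribution function.

To verify the BPP, let $\Sigma$ be the preimage under $y$ of a disc compactly contained in $D$. Let $\hat h\in H^1_0(\Omega)$ solve $-\dv(\hat A\nabla\hat h)=\chi_\Sigma$. By uniqueness $\hat h$ is invariant under rotations in $x'$, so $\hat h=h\circ y$. By \eqref{rot}, $h$ is a positive solution of \eqref{eq} in $D$, with a constant $b$ and $f=0$. Proposition \ref{low}(ii) in $D$ then gives $\hat h\ge\delta d$. Since $\hat h$ is bounded and $\inf_\Sigma h_{\hat A}>0$, the maximum principle yields $h_{\hat A}\ge\delta'\hat h$. Hence $\hat A$ has the BPP.\hfill$\square$

\end{document}
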